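\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb,amsmath}

\title[Perturbed Brieskorn-Pham links]{Sasaki-Einstein metrics on perturbed Brieskorn-Pham links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\pr}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sJ}{\mathcal{J}}
\newcommand{\sH}{\mathcal{H}}
\newcommand{\DIV}{\operatorname{div}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\ini}{\operatorname{in}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\Spec}{\operatorname{Spec}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
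\newtheorem{assumption}[thm]{Assumption}

\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
We prove that the Lichnerowicz bound is the only obstruction to Sasaki-Einstein metrics on the positive perturbed Brieskorn-Pham links of Boyer, Galicki and Koll\'ar. This holds for all exponents up to dimension nine, and for all but finitely many exponents in each higher dimension.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{intro_section}

Let $F\in\C[x_1,\dots,x_{n+1}]$, $n\geq 2$, be a weighted homogeneous polynomial of degree $d$ with positive integral weights $w_1\leq\cdots\leq w_{n+1}$, whose only critical point is the origin. Set $Y:=(F=0)$ and $I:=\sum w_i-d$. By \cite{CS}, the link of $Y$ has a Sasaki-Einstein metric whose Reeb field is proportional to the weight vector if and only if $Y$ is a K-polystable cone. Gauntlett, Martelli, Sparks and Yau \cite{GMSY} found the necessary condition
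\begin{equation}\label{lich_eq}
0<I<nw_1.
\end{equation}
The first inequality says that the link is positive, and the second is the \emph{Lichnerowicz bound}.

The Einstein metrics on spheres of Boyer, Galicki and Koll\'ar \cite{BGK} come from the polynomials
\begin{equation}\label{BGK_eq}
F=x_1^{a_1}+\cdots+x_{n+1}^{a_{n+1}}+p(x_1,\dots,x_{n+1})\qquad(a_i\geq 2).
\end{equation}
Here $p$ is any polynomial of degree $d$ for the weights $w_i=d/a_i$ such that the restriction of $F$ to each coordinate subspace has an isolated critical point. Their sufficient condition for existence is much stronger than \eqref{lich_eq}, and the problem is to close the gap. For $p=0$, the condition \eqref{lich_eq} is sufficient. This was shown by Ghigi and Koll\'ar \cite{GK} for pairwise coprime exponents, by Sano and Tasin \cite{ST1} in the well-formed case, and by Liu, Sano and Tasin \cite{LST} in general. These proofs divide $Y$ by a finite group to reach a hyperplane arrangement. Through openness they give results for general $p$, but they do not decide the case of a given $p$. The results that we know for all members of a family need the index to be small; see \cite{AZ, ST1, ST2, CFST}.

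In this article, we treat every $p$. In fact, we only use the following condition, and the weights need not divide $d$.
\begin{itemize}
\item[$(*)$]
For each $w\in\{w_1,\dots,w_{n+1}\}$, the origin is the only critical point of the restriction of $F$ to the subspace $\{x_i=0\text{ whenever }w_i<w\}$.
\end{itemize}

\begin{thm}\label{mainthm}
Assume that $F$ satisfies $(*)$, that $I>0$, and that
\begin{equation}\label{range_eq}
\sum_{w_i<d/2}w_i\leq 2d.
\end{equation}
Then $Y$ is K-polystable $($resp.\ K-semistable$)$ if and only if $I<nw_1$ $($resp.\ $I\leq nw_1)$.
\end{thm}

\begin{corollary}\label{maincor}
Let $F$ be as in \eqref{BGK_eq}. Assume that $n\leq 5$, or that $\max_i a_i\geq n$, or that $\sum_{a_i\geq 3}1/a_i\leq 2$. Then the link of $Y$ has a Sasaki-Einstein metric with Reeb field proportional to the weight vector if and only if
\[
1<\sum_{i=1}^{n+1}\frac{1}{a_i}<1+\frac{n}{\max_i a_i}.
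\]
\end{corollary}

\begin{remark}\label{range_rmk}
\begin{enumerate}
\item
The link has dimension $2n-1$. Thus Corollary \ref{maincor} solves the problem completely up to dimension nine. For each $n\geq 6$, it leaves out finitely many exponent vectors, all with $\max_i a_i<n$. We do not settle these cases.
\item
In \cite{LST}, each homotopy sphere in $bP_{2n}$, for $n\geq 4$ even, is realized by infinitely many exponent vectors of the form $(2,2,k,\dots,k,k+1,k+l)$ which satisfy \eqref{lich_eq}. By Theorem \ref{mainthm}, the Fermat form of degree $k$ in these equations can be replaced by \emph{any} nonsingular form of degree $k$.
\end{enumerate}
\end{remark}

The proof goes as follows. K-stability compares the log discrepancy of a valuation with the expected order of vanishing of functions along it. In Section \ref{lift_section}, assuming $I\leq d$, we extend each valuation of $Y$ to the ambient space in such a way that both numbers are known exactly. The tool is Nadel vanishing, applied to derivatives in the direction normal to $Y$. As a result, it suffices to find one coefficient $s$ for which the pair $(\A^{n+1}, sY)$ is K-semistable. In Section \ref{proof_section}, we take the $s$ for which the Lichnerowicz bound of this pair is an equality. Then the variables of the lowest weight split off in a degeneration, and we can use induction.

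We work over $\C$. A \emph{valuation} of a function field $K$ means a nonnegative rational multiple $v$ of a divisorial valuation. The forms $dg/g$ with $g\in K^\times$ span a lattice in $\Omega_{K/\C}$ over the valuation ring. Its exterior powers define the value $v(\eta)$ of any rational differential form $\eta$. We have $v(\eta\wedge\eta')\geq v(\eta)+v(\eta')$, and $v(\eta)\geq 0$ if $\eta$ is regular at a smooth point lying on the center of $v$. If $\omega$ generates the canonical sheaf of a normal variety $Z$, then $v(\omega)$ is the log discrepancy $A_Z(v)$.

\section{Preliminaries}\label{prelim_section}

\subsection{K-stability}\label{K_section}

We need only the following kind of log Fano cones.

\begin{definition}\label{cone_dfn}
\begin{enumerate}
\item
A \emph{cone} is a klt pair $(Z,\Delta)$, where $Z=\Spec R$ for a graded ring $R=\bigoplus_{k\geq 0}R_k$ with $R_0=\C$, the canonical sheaf of $Z$ is generated by a homogeneous form $\omega$, and $\Delta=\sum s_j\DIV(g_j)$ with $s_j\in\Q_{\geq 0}$ and $g_j\in R$ homogeneous. We set $m:=\dim Z$ and
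\[
\lambda(Z,\Delta):=\frac{1}{m}\Bigl(\deg\omega-\sum s_j\deg g_j\Bigr)>0.
\]
\item
A \emph{homogeneous valuation} on $Z$ is a valuation $v$ which is nonnegative on $R$ and invariant under the $\G_m$-action given by the grading. An example is the valuation $\wt$, which is equal to $k$ on $R_k\setminus\{0\}$. We set
\begin{gather*}
\sigma(v):=m\cdot\lim_{k\to\infty,\ R_k\neq 0}\frac{\sum_\mu\mu\dim\gr_v^\mu R_k}{k\dim R_k},\\
\beta(v):=A_{(Z,\Delta)}(v)-\lambda(Z,\Delta)\,\sigma(v).
\end{gather*}
\item
We call $v$ \emph{special} if $\gr_vR$ is finitely generated and normal, and
\[
(Z_v,\Delta_v):=\Bigl(\Spec\gr_vR,\ \sum s_j\DIV(\ini_vg_j)\Bigr)
\]
is klt. This cone is then called a \emph{special degeneration} of $(Z,\Delta)$.
\end{enumerate}
\end{definition}

The number $\beta(v)$ does not change if we add $ck$ to the values of $v$ on each $R_k$, for a constant $c$. Up to a positive factor, it is the invariant of Fujita and Li for the log Fano pair obtained as the quotient of $(Z,\Delta)$ by $\G_m$. The cone is K-semistable, K-polystable or K-stable if this quotient is so. See \cite[\S 2]{LWX} and \cite[\S 2.3]{LST} for the passage between a cone and its quotient. We use the following known results.

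\begin{thm}\label{K_thm}
Let $(Z,\Delta)$ be a cone, and let $v$ run over its homogeneous valuations.
\begin{enumerate}
\item\label{K_thm1}
{\rm(\cite{Fuj, Li, BX})} The cone is K-semistable if and only if $\beta(v)\geq 0$ for all $v$. It is K-stable if and only if $\beta(v)>0$ for all $v$ which are not multiples of $\wt$. It is K-polystable if and only if it is K-semistable and $(Z_v,\Delta_v)\simeq(Z,\Delta)$ for all special $v$ with $\beta(v)=0$.
\item\label{K_thm2}
{\rm(\cite{Zh})} Let $G$ be a reductive group acting on $(Z,\Delta)$ and preserving the grading. In the above criteria for K-semistability and K-polystability, it is enough to consider $G$-invariant $v$.
\item\label{K_thm3}
{\rm(\cite{BLX, Xu})} If a special degeneration of $(Z,\Delta)$ is K-semistable, then so is $(Z,\Delta)$.
\item\label{K_thm4}
{\rm(\cite{BX, LWX})} Assume that $(Z,\Delta)$ is K-semistable and $\beta(v)=0$. Then $v$ is special and $(Z_v,\Delta_v)$ is K-semistable. Moreover, any K-polystable special degeneration of $(Z,\Delta)$ is also a special degeneration of $(Z_v,\Delta_v)$.
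\end{enumerate}
\end{thm}

We compute $\sigma$ from the series $H_v(x,y):=\sum_{k,\mu}\dim(\gr_v^\mu R_k)x^ky^\mu$. Since $\dim R_k$ grows like $k^{m-1}$ in the degrees where it is nonzero, we have
\[
\sigma(v)=\lim_{x\nearrow 1}\,(1-x)\frac{\partial\log H_v}{\partial y}(x,1).
\]
Hence, for homogeneous valuations $u$ and $v$ on two cones,
\begin{equation}\label{add_eq}
H_u=H_v\cdot\prod_j(1-x^{e_j}y^{c_j})^{-k_j}
\quad\Longrightarrow\quad
\sigma(u)=\sigma(v)+\sum_jk_j\frac{c_j}{e_j}.
\end{equation}

\begin{lemma}[{cf.\ \cite[\S 2.4]{LZ}}]\label{product_lem}
Let $(Z,\Delta)$ be a K-semistable $($resp.\ K-polystable$)$ cone. Let $T$ be a variable of degree $e$, and let $b\in\Q_{\geq 0}$ satisfy $(1-b)e=\lambda(Z,\Delta)$. Then $(Z,\Delta)\times(\A^1_T,b\DIV(T))$ is K-semistable $($resp.\ K-polystable$)$, and it has the same value of $\lambda$.
\end{lemma}

\begin{proof}
The last assertion is clear. We apply Theorem \ref{K_thm} \eqref{K_thm2} to the group $\G_m$ scaling $T$. An invariant homogeneous valuation has the form $u(\sum g_jT^j)=\min_j\{v(g_j)+jc\}$. By \eqref{add_eq},
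\[
\beta(u)=\beta(v)+(1-b)c-\lambda(Z,\Delta)\,c/e=\beta(v).
\]
Since $\gr_u(R[T])=(\gr_vR)[T]$, the lemma follows.
\end{proof}

\subsection{Weighted homogeneous singularities}\label{wh_section}

We fix notation for the rest of the article. Let $P:=\C[x_1,\dots,x_N]$ with weights $w_1\leq\cdots\leq w_N$, let $V:=\Spec P$, and let $\Omega:=dx_1\wedge\cdots\wedge dx_N$. Let $f\in P_d$ have the origin as its only critical point. Set $f_i:=\partial f/\partial x_i$ and $\alpha:=\sum w_i/d$. The log canonical threshold of $f$ is $\min\{1,\alpha\}$, and $(f=0)$ is klt if $\alpha>1$ (see \cite[\S\S 7--8]{Kol}).

For $s\in\Q$ and a homogeneous valuation $u$ on $V$, we set
\[
\lambda(s):=\frac{(\alpha-s)d}{N},\qquad
\beta_s(u):=A_V(u)-s\,u(f)-\lambda(s)\sigma(u).
\]
Both are affine functions of $s$. If $0\leq s<\min\{1,\alpha\}$, they are the invariants $\lambda$ and $\beta$ of the cone $(V,s\DIV(f))$, which we write as $(V,sf)$.

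The next lemma is a weighted form of the GIT stability of smooth hypersurfaces.

\begin{lemma}\label{linear_lem}
Assume that $2w_N<d$. Let $u$ be a valuation which is monomial in some system of homogeneous coordinates on $V$. If $A_V(u)=\alpha\,u(f)$, then $u$ is a multiple of $\wt$.
\end{lemma}

\begin{proof}
We call these coordinates $x_1,\dots,x_N$ again, and set $b_i:=u(x_i)-w_iu(f)/d$. Then $\sum b_i=0$, and every monomial of $f$ has nonnegative weight with respect to $(b_i)$. Suppose that some $b_i$ is negative. List all such indices as $i_1,\dots,i_r$, with $b_{i_1}/w_{i_1}\leq\cdots\leq b_{i_r}/w_{i_r}<0$.

Fix $l\leq r$. On the subspace with coordinates $x_{i_1},\dots,x_{i_l}$, the polynomials $f_j$ have no common zero except the origin. So at least $l$ of them do not vanish identically there. For such an index $j$, the polynomial $f$ contains a monomial $x_jM$, where $M$ is a monomial of degree $d-w_j$ in $x_{i_1},\dots,x_{i_l}$. Therefore
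\[
b_j\geq\frac{d-w_j}{w_{i_l}}\,|b_{i_l}|>|b_{i_l}|.
\]
Thus we can successively choose distinct indices $j_1,\dots,j_r$ with $b_{j_l}>|b_{i_l}|$. This gives $\sum b_i>0$, a contradiction. Hence all the $b_i$ are zero.
\end{proof}

\section{Extension of valuations to the ambient space}\label{lift_section}

Throughout this section, we are in the following situation.

\begin{assumption}\label{lift_assump}
In the notation of Section \ref{wh_section}, we assume that $N\geq 3$ and $1<\alpha\leq 2$. We set $R:=P/(f)$, $Y:=\Spec R$, $n:=N-1$, $\gamma:=\alpha-1\in(0,1]$ and $I:=\gamma d$. Let $v$ be a nontrivial homogeneous valuation on $Y$ whose center is not the origin, and set
\[
t_0:=A_Y(v)/\gamma\in\Q_{>0}.
\]
\end{assumption}

\subsection{A family of extensions}

The open sets $U_j:=(f_j\neq 0)$ cover $V\setminus\{0\}$. On $U_j$ we have the vector field $\xi_j:=f_j^{-1}\partial/\partial x_j$. It is homogeneous of degree $-d$, and $\xi_jf=1$.

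Fix an index $i$ with $v(f_i)=0$, and set $B:=R[1/f_i]$. Then $v\geq 0$ on $B$. Consider the ring homomorphism
\[
\tau\colon P[1/f_i]\to B[[T]],\qquad
\tau(g):=\sum_{l\geq 0}\frac{(\xi_i^lg)|_Y}{l!}\,T^l.
\]
We have $\tau(f)=T$ and $\tau\circ\xi_i=\partial_T\circ\tau$. In particular, $\tau$ is injective. For $t\in\Q_{>0}$, set
\[
u_t(g):=\min_{l\geq 0}\bigl\{v\bigl((\xi_i^lg)|_Y\bigr)+lt\bigr\}.
\]
Only finitely many $l$ attain the minimum. Thus $\tau$ embeds $\gr_{u_t}P$ in the domain $(\gr_vB)[T]$, and $u_t(gg')=u_t(g)+u_t(g')$.

\begin{lemma}\label{A_lem}
The function $u_t$ is a homogeneous valuation on $V$ whose center meets $U_i$. It satisfies $u_t(f)=t$ and $A_V(u_t)=A_Y(v)+t$.
\end{lemma}

\begin{proof}
The morphisms
\[
\bigl((x_j)_{j\neq i},f\bigr)\colon U_i\to\A^N,\qquad
\bigl((x_j)_{j\neq i},T\bigr)\colon (U_i\cap Y)\times\A^1\to\A^N
\]
are \'etale. Their fiber product is a common \'etale neighborhood of $U_i\cap Y$ in the two sources, and the induced isomorphism of completions is given by $\tau$. Under this identification, $u_t$ corresponds to the divisorial valuation $\sum c_lT^l\mapsto\min\{v(c_l)+lt\}$ on $(U_i\cap Y)\times\A^1$. The latter is centered in $(T=0)$ and has log discrepancy $A_Y(v)+t$. \'Etale morphisms preserve log discrepancies. Finally, $u_t$ is $\G_m$-invariant since $v$ and $\xi_i$ are homogeneous.
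\end{proof}

\subsection{Normal derivatives}

The derivative $\xi_ig$ of a polynomial $g$ has poles. The main point of this article is that its initial term is nevertheless the initial term of a polynomial, as soon as $t>t_0$.

\begin{proposition}\label{der_prop}
If $t>t_0$, then the subring $\gr_{u_t}P\subset(\gr_vB)[T]$ is stable under $\partial_T$.
\end{proposition}

\begin{proof}
Write $u:=u_t$ and take $0\neq g\in P_k$. Since $\gamma t>A_Y(v)$, we can choose a rational number $0<\varepsilon<1$ such that
\begin{equation}\label{eps_eq}
(1-\varepsilon)(u(g)+\gamma t)>u(g)+A_Y(v).
\end{equation}
Set $D:=(1-\varepsilon)(\DIV(g)+\gamma\DIV(f))$, and let $\sJ\subset\sO_V$ be its multiplier ideal. Recall that a regular function $b$ on an open set $U$ belongs to $\sJ(U)$ if and only if $\nu(b)+A_V(\nu)>\nu(D)$ for every nontrivial valuation $\nu$ whose center meets $U$.

\smallskip
\emph{Step 1. We have $\xi_jg-\xi_{j'}g\in\sJ(U_j\cap U_{j'})$.}
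This is a variant of the fact that Jacobian ideals lie in multiplier ideals \cite{ELSV}. Set $\theta:=\xi_j-\xi_{j'}$. Since $\Omega=df\wedge\iota_{\xi_j}\Omega$ and $\theta f=0$, we have
\[
\frac{\theta g}{gf}\,\Omega=\frac{dg}{g}\wedge\frac{\iota_\theta\Omega}{f}
=-\frac{dg}{g}\wedge\frac{df}{f}\wedge\iota_\theta\iota_{\xi_j}\Omega.
\]
The last factor is regular on $U_j\cap U_{j'}$. Thus, for any nontrivial $\nu$ whose center meets this set,
\[
\nu(\theta g)+A_V(\nu)\geq\nu(g)+\nu(f).
\]
The left-hand side is also positive. As $\gamma\leq 1$ and $\varepsilon>0$, it is greater than $\nu(D)$.

\smallskip
\emph{Step 2. The part of degree $k-d$ of $H^1(V\setminus\{0\},\sJ)$ is zero.}
Multiplication by $\Omega$ identifies it with the part of degree $k+I$ of $H^1(V\setminus\{0\},\omega_V\otimes\sJ)$. Let $\pi\colon\A^N\to V$ be the Galois cover $x_j=z_j^{w_j}$, where $\deg z_j=1$. By \cite[Theorem 9.5.42]{Laz}, the sheaf $\omega_V\otimes\sJ$ is the invariant part of $\pi_*(\omega_{\A^N}\otimes\sJ(\pi^*D))$. The divisor $\pi^*D$ is the cone over a $\Q$-divisor $D'$ on $\pr^{N-1}$ of degree $(1-\varepsilon)(k+I)<k+I$. Hence our group is a direct summand of
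\[
H^1\bigl(\pr^{N-1},\,\omega_{\pr^{N-1}}\otimes\sO(k+I)\otimes\sJ(D')\bigr),
\]
which is zero by Nadel vanishing \cite[Theorem 9.4.8]{Laz}.

\smallskip
\emph{Step 3.}
By Steps 1 and 2, there are $b_j\in\sJ(U_j)$ of degree $k-d$ with $\xi_jg-\xi_{j'}g=b_j-b_{j'}$. The functions $\xi_jg-b_j$ glue on $V\setminus\{0\}$, so they define an element $h\in P_{k-d}$. By Lemma \ref{A_lem} and \eqref{eps_eq},
\[
u(\xi_ig-h)=u(b_i)>u(D)-A_Y(v)-t>u(g)-t.
\]
On the other hand, $u(\xi_ig)\geq u(g)-t$, and the part of weight $u(g)-t$ of $\tau(\xi_ig)$ is $\partial_T(\ini_ug)$. Therefore $\partial_T(\ini_ug)$ is either zero or equal to $\ini_uh$.
\end{proof}

\begin{lemma}\label{lift_lem}
Every nonzero $\bar g\in R_k$ has a lift $g\in P_k$ with $u_{t_0}(g)=v(\bar g)$.
\end{lemma}

\begin{proof}
Any lift satisfies $u_t(g)\leq v(\bar g)$ for all $t$. Let $L_t\subset P_k$ be the set of lifts for which equality holds. It is an affine subspace, possibly empty, and $L_t\subset L_{t'}$ for $t<t'$.

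Let $t>t_0$. Since $u_t$ takes finitely many values on $P_k\setminus\{0\}$, there is a lift $g$ maximizing $u_t$. Suppose that $u_t(g)<v(\bar g)$. Then the polynomial $\varphi:=\ini_{u_t}g\in(\gr_vB)[T]$ has no constant term. Taylor's formula gives
\[
\varphi=-\sum_{l\geq 1}\frac{(-T)^l}{l!}\,\partial_T^l\varphi.
\]
This lies in $T\cdot\gr_{u_t}P$ by Proposition \ref{der_prop}. So $\varphi=\ini_{u_t}(fh)$ for some $h\in P_{k-d}$. Then $g-fh$ is a lift of larger value, a contradiction. Thus $L_t\neq\emptyset$.

A nested family of nonempty affine subspaces of $P_k$ has a common element $g$. It satisfies $v((\xi_i^lg)|_Y)+lt\geq v(\bar g)$ for all $l$ and all $t>t_0$, hence also for $t=t_0$.
\end{proof}

\subsection{Calculating the $\beta$-invariants}

Set $u:=u_{t_0}$. Take a homogeneous basis $\{\bar g_\kappa\}$ of $R$ whose initial terms form a basis of $\gr_vR$, and take lifts $g_\kappa$ as in Lemma \ref{lift_lem}. The products $g_\kappa f^l$ form a basis of $P$. Their initial terms have the form
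\[
T^l\bigl(\ini_v\bar g_\kappa+T\cdot(\cdots)\bigr),
\]
so they are linearly independent. Hence $H_u=H_v/(1-x^dy^{t_0})$. By \eqref{add_eq} and Lemma \ref{A_lem},
\[
\sigma(u)=\sigma(v)+\frac{t_0}{d},\qquad A_V(u)=\gamma t_0+t_0=\alpha\,u(f).
\]
Let $\beta_Y$ denote the invariant $\beta$ of the cone $(Y,0)$. We obtain
\begin{align*}
\beta_s(u)&=(\alpha-s)t_0-\lambda(s)\sigma(u)
=\lambda(s)\Bigl(\frac{nt_0}{d}-\sigma(v)\Bigr),\\
\beta_Y(v)&=\gamma t_0-\frac{I}{n}\,\sigma(v)
=\frac{I}{n}\Bigl(\frac{nt_0}{d}-\sigma(v)\Bigr).
\end{align*}
We record the conclusion.

\begin{thm}\label{lift_thm}
Under Assumption \ref{lift_assump}, there is a homogeneous valuation $u$ on $V$, which is not a multiple of $\wt$, such that
\[
\beta_s(u)=\frac{n\lambda(s)}{I}\,\beta_Y(v)\qquad\text{for all }s\in\Q.
\]
\end{thm}

\section{Proof of Theorem \ref{mainthm}}\label{proof_section}

We first treat polynomials without variables of weight $d/2$. In the notation of Section \ref{wh_section}, set
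\[
s_0:=\frac{1}{d}\sum_{i=1}^N(w_i-w_1),\qquad
s_1:=\begin{cases}
\alpha & \text{if }\alpha\leq 1,\\[1mm]
1-\dfrac{\alpha-1}{N-1} & \text{if }\alpha>1.
\end{cases}
\]
Then $\lambda(s_0)=w_1$ and $0\leq s_0<\alpha$. If $\alpha>1$, then the function $s+\lambda(s)/d$ is strictly increasing, and it takes the value $1$ at $s=s_1$.

\begin{proposition}\label{main_prop}
Assume that $f$ satisfies $(*)$, and that $2w_N<d$, $\alpha\leq 2$ and $s_0\leq s_1$.
\begin{enumerate}
\item\label{main_prop1}
For any homogeneous valuation $u$ on $V$ and any $s\in[s_0,s_1]$, we have $\beta_s(u)\geq 0$. The inequality is strict if $s_0<s<s_1$ and $u$ is not a multiple of $\wt$.
\item\label{main_prop2}
If $\alpha>1$, then $Y=(f=0)$ is K-semistable. It is K-stable if $s_0<s_1$.
\end{enumerate}
\end{proposition}

\begin{proof}
We use induction on the number of distinct weights. Note that $s_0<\min\{1,\alpha\}$, so that $(V,s_0f)$ is a cone.

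\smallskip
\emph{Step 1. The cone $(V,s_0f)$ is K-semistable. If $s_0<s_1$, then it has a K-polystable special degeneration whose underlying variety is $\A^N$.}

If all the weights are equal, then $s_0=0$, and the claim holds since $\pr^{N-1}$ is K-polystable. Otherwise, let $V'\subset V$ be the subspace on which the variables of weight $w_1$ vanish, and set $f':=f|_{V'}$. Then $f'$ satisfies $(*)$. We mark its invariants by a prime.

The variables of weight $w_1$ do not contribute to $s_0$. Hence $\lambda'(s_0)=w_1$. This number is positive and is smaller than every weight of $V'$, so $s'_0<s_0<\alpha'$. If $\alpha'\leq 1$, this gives $s_0<s'_1$. If $\alpha'>1$, then also $\alpha>1$, and
\[
s_0+\lambda'(s_0)/d=s_0+\lambda(s_0)/d.
\]
Thus $s_0\leq s'_1$, with strict inequality if $s_0<s_1$. By induction, $(V',s_0f')$ is K-semistable, and it is K-stable if $s_0<s_1$.

Consider the monomial valuation which is $1$ on the variables of weight $w_1$ and $0$ on the others. It gives a special degeneration of $(V,s_0f)$ to the product of $(V',s_0f')$ with lines of weight $w_1=\lambda'(s_0)$. The claim follows from Lemma \ref{product_lem} and Theorem \ref{K_thm} \eqref{K_thm3}.

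\smallskip
\emph{Step 2. If $s_0<s_1$ and $\beta_s(u)=0$ for all $s$, then $u$ is a multiple of $\wt$.}

By Step 1 and Theorem \ref{K_thm} \eqref{K_thm4}, the valuation $u$ is special, and $\Spec\gr_uP$ has $\A^N$ as a special degeneration. Lifting generators, we see that $\gr_uP$ is generated by $N$ elements. So it is a polynomial ring. Choose its $N$ generators to be homogeneous for both gradings, and lift them to homogeneous elements of $P$. The lifts generate $P$, and $u$ is monomial in these coordinates. The equality $\beta_\alpha(u)=0$ says that $A_V(u)=\alpha\,u(f)$. Now apply Lemma \ref{linear_lem}.

\smallskip
\emph{Step 3. Proof of \eqref{main_prop2}.}

Since $\alpha>1$ and $2w_N<d$, we have $N\geq 3$. Let $v$ be a homogeneous valuation on $Y$ which is not a multiple of $\wt$. After subtracting $k\cdot\min_i v(x_i)/w_i$ from its values in each degree $k$, we may assume that its center is not the origin. Take $u$ as in Theorem \ref{lift_thm}. By Step 1,
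\[
\beta_Y(v)=\frac{I}{nw_1}\,\beta_{s_0}(u)\geq 0.
\]
If $\beta_Y(v)=0$, then $\beta_s(u)=0$ for all $s$. By Step 2, this is impossible when $s_0<s_1$.

\smallskip
\emph{Step 4. Proof of \eqref{main_prop1}.}

We first show that $\beta_{s_1}(u)\geq 0$. If $\alpha\leq 1$, this is the log canonicity of $(V,\alpha\DIV(f))$. If $\alpha>1$, then $\ord_Y$ gives a special degeneration of $(V,s_1f)$ to $Y\times(\A^1_T,s_1\DIV(T))$, where $\deg T=d$. Since $(1-s_1)d=I/n$, this cone is K-semistable by Step 3 and Lemma \ref{product_lem}. Hence so is $(V,s_1f)$.

Now we interpolate in the coefficient, as in \cite{LS}. The affine function $s\mapsto\beta_s(u)$ is nonnegative at $s_0$ and at $s_1$, hence between them. If it vanishes at an interior point, then it vanishes identically, and Step 2 applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
The necessity is known. Indeed, let $E$ be a component of $Y\cap(x_1=0)$. Comparing $\ord_E$ with the $x_1$-adic filtration, we get $\sigma(\ord_E)\geq 1/w_1$, and so $\beta_Y(\ord_E)\leq 1-I/(nw_1)$. Thus K-semistability implies $I\leq nw_1$. K-polystability implies $I<nw_1$ by \cite{CS} and \cite{GMSY}, since $Y$ is singular.

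Conversely, set $\lambda:=I/n$ and assume that $\lambda\leq w_1$. By $(*)$ for the largest weight, all the weights are at most $d/2$. Let $q$ be the number of those equal to $d/2$. If $q=0$, take $f:=F$. Then $\lambda(s_1)=\lambda\leq w_1=\lambda(s_0)$, and Proposition \ref{main_prop} \eqref{main_prop2} gives the assertion. If $q=n+1$, then $Y$ is the cone over a smooth quadric, which is K-polystable. So we may assume that $1\leq q\leq n$.

Completing the square, we can write
\[
F=f(x_1,\dots,x_N)+Q(y_1,\dots,y_q),\qquad N+q=n+1,
\]
where $Q$ is a nondegenerate quadratic form. This change of coordinates preserves the subspaces in $(*)$. Thus $f$ satisfies $(*)$ and $2w_N<d$. Moreover, $\alpha\leq 2$ by \eqref{range_eq}. Set
\[
s:=1-\frac{q}{2}+(q-1)\frac{\lambda}{d}.
\]
From $n\lambda=(\alpha+q/2-1)d$ we get $\lambda(s)=\lambda$. Hence $s_0\leq s<\alpha$, and $s_0<s$ if $\lambda<w_1$. We also have
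\[
s+\frac{\lambda}{d}=1-q\Bigl(\frac12-\frac{\lambda}{d}\Bigr)<1.
\]
Therefore $s<s_1$, whether $\alpha\leq 1$ or $\alpha>1$.

We apply Theorem \ref{K_thm} \eqref{K_thm2} to the orthogonal group $G$ of $Q$. Let $v$ be a $G$-invariant homogeneous valuation on $Y$, and let $u$ be its restriction to $P$. The coordinate ring of $Y$ is $\bigoplus_lP\otimes\sH_l$, where $\sH_l$ is the space of harmonic forms of degree $l$ in the $y_j$. The nonzero $\sH_l$ are pairwise non-isomorphic irreducible $G$-modules. In particular, $v$ is constant on each $\sH_l\setminus\{0\}$. Let $c$ be its value on $\sH_1$. A nonzero $\sH_l$ contains the $l$-th power of a linear form, so the value on it is $lc$. The filtration defined by $v$ consists of $G$-submodules, so it respects the above decomposition. Hence
\[
H_v=H_u\cdot\frac{1-x^dy^{2c}}{(1-x^{d/2}y^c)^q},\qquad
\sigma(v)=\sigma(u)+\frac{2(q-1)c}{d}.
\]
Moreover, $u(f)=v(Q)\geq 2c$. The canonical sheaf of $Y$ is generated by the form $\Omega\wedge dy_2\wedge\cdots\wedge dy_q/(\partial Q/\partial y_1)$. Thus
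\[
A_Y(v)\geq A_V(u)+(q-2)c.
\]
Combining these, we obtain
\[
\beta_Y(v)\geq A_V(u)-\lambda\sigma(u)-2cs=\beta_s(u)+s\,(u(f)-2c).
\]
Both terms on the right are nonnegative, the first by Proposition \ref{main_prop} \eqref{main_prop1}. So $Y$ is K-semistable.

Assume that $\lambda<w_1$ and $\beta_Y(v)=0$. Since $0\leq s_0<s<s_1$, we get $u=e\cdot\wt$ for some $e$, and $2c=u(f)=ed$. Hence $v=e\cdot\wt$. Therefore $Y$ is K-polystable.
\end{proof}

\begin{proof}[Proof of Corollary \ref{maincor}]
The polynomial $F$ satisfies $(*)$, and the inequalities in the corollary are the same as \eqref{lich_eq}. They are necessary by \cite{GMSY}. Assume that they hold. The condition \eqref{range_eq} reads $\sum_{a_i\geq 3}1/a_i\leq 2$. It is automatic if $n\leq 5$, and it follows from \eqref{lich_eq} if $\max_ia_i\geq n$. We conclude by Theorem \ref{mainthm} and \cite{CS}.
\end{proof}

\begin{remark}\label{star_rmk}
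The condition $(*)$ cannot be dropped. Take $F=x_1^4+x_1x_2^2+x_3x_4$, which is among the examples studied in \cite{CS}. The weights are $(2,3,4,4)$ and $d=8$, so $I=5<6=nw_1$. The monomial weights $(2,0,1,1)$ induce a valuation $v$ on $Y$ with $A_Y(v)=2$ and $\sigma(v)=5/4$. Thus $\beta_Y(v)=-1/12$.
\end{remark}

\begin{remark}\label{open_rmk}
The hypothesis \eqref{range_eq} enters only through the inequality $\gamma\leq 1$ in Step 1 of the proof of Proposition \ref{der_prop}. We do not know whether Theorem \ref{mainthm} holds without it.
\end{remark}

\end{document}
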